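\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Opt}{\mathsf{Opt}}
\newcommand{\Patch}{\mathsf{Patch}}
\newcommand{\Next}{\mathsf{Next}}
\newcommand{\Seen}{\mathit{Seen}}
\newcommand{\partitle}[1]{\subsubsection*{\underline{#1}}}

\title{Ranked Enumeration of Minimal Triangulations\\ by Best-First Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tree decompositions organize a computation over a graph along a tree, and
different applications prefer different decompositions. Ravid, Medini and
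Kimelfeld proved that the proper tree decompositions and the minimal
triangulations of a graph can be listed by increasing cost with polynomial
delay, for every efficiently computable split-monotone bag cost, provided that
the graph has polynomially many minimal separators or that the width is bounded
by a constant. Their proof solves a series of constrained optimization problems.

We give a simpler proof that involves no constraints. One run of the
Bouchitt\'e--Todinca dynamic program produces polynomially many graphs, which we
call patches. A short induction shows that every minimal triangulation is reached
from the optimal one by applying patches, without the cost ever going down.
Best-first search then lists the answers in order. We include short proofs of the
facts that we need about potential maximal cliques.
\end{abstract}

\section{Introduction}

A \emph{tree decomposition} covers a graph by \emph{bags} of vertices that are
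arranged in a tree. Algorithms for evaluating joins and for probabilistic
inference work bag by bag, so their performance depends on the decomposition that
they are given. Standard costs, such as \emph{width} and \emph{fill-in}, predict
this performance only in part. It is therefore useful to offer an application
many decompositions, the most promising ones first.

Carmeli et al.~\cite{CKK} identified the non-redundant, or \emph{proper}, tree
decompositions with the clique trees of the \emph{minimal triangulations}, and
enumerated them in incremental polynomial time. Brosse et al.~\cite{BLM} improved
this to polynomial delay and space. Neither algorithm ranks its answers by cost,
and on general graphs even the best answer is NP-hard to find. When the number of
\emph{minimal separators} is polynomial, however, Bouchitt\'e and
Todinca~\cite{BT01,BT02} minimize width and fill-in in polynomial time, by dynamic
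programming over \emph{potential maximal cliques}. Ravid, Medini and
Kimelfeld~\cite{RMK} extended this result to ranked enumeration with polynomial
delay, under all \emph{split-monotone bag costs} computable in polynomial time.

The proof of Ravid et al., which is the only one we know of, has several layers.
It first shows that the dynamic program is optimal for split-monotone costs. It
then encodes a triangulation by its minimal separators, through a theorem of Parra
and Scheffler~\cite{PS}, and partitions the answers by inclusion and exclusion
constraints in the manner of Lawler~\cite{Lawler} and Murty~\cite{Murty}. The
constraints are built into the cost, the modified cost is proved to be split
monotone, and the dynamic program is run again for every part. Finally, tree
decompositions are obtained from an algorithm that enumerates maximum-weight
spanning trees.

Our contribution is a proof in which one induction (Lemma~\ref{lem:path}) replaces
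both the optimality proof and all of the work on constraints. We run the dynamic
program once and keep every candidate that it examines. We call these candidates
\emph{patches}, and we apply a patch to a triangulation by overwriting the edges
among the vertices of the patch. Every answer can be reached from the optimum by
applying patches from the top of its decomposition downwards. Each step replaces
an optimal piece by a piece that costs at least as much, so the total cost never
drops. Best-first search therefore finds the answers in order. An answer may be
reached in many ways, but a dictionary discards the repetitions, so there is no
need to partition the answers. The same search also lists the clique trees of each
triangulation.

The search technique is not new. Johnson et al.~\cite{JPY} list maximal
independent sets in lexicographic order by moving between solutions with a
priority queue. Closest to our use of it, Kobayashi et al.~\cite{KKW} rank maximal
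matchings by exhibiting monotone paths from an optimum. Describing a solution by
its deviations from optimal choices is familiar from Eppstein's algorithm for the
$k$ shortest paths~\cite{Eppstein}. What we add is the observation that
overwriting by patches yields monotone paths among minimal triangulations. Like
Ravid et al., we build on the recurrence and the listing theorem of Bouchitt\'e and
Todinca. We prove both in the Appendix, so that the argument rests only on
the basic facts in Theorem~\ref{thm:known} and on the listing of minimal
separators~\cite{BBC}.

Sections~\ref{sec:prelim} and~\ref{sec:cost} give the definitions, and
Section~\ref{sec:results} states the theorems. We construct the patches in
Section~\ref{sec:opt}, enumerate the answers in Section~\ref{sec:enum}, and
conclude in Section~\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}

\partitle{Graphs and cliques}
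Graphs are finite, simple, undirected and nonempty. The input graph is $G$, its
vertex set is $V$, and $n=|V|$. For $U\subseteq V$, we write $G[U]$ for the induced
subgraph and $K_U$ for the complete graph on $U$. A \emph{$U$-component} is the
vertex set of a connected component of $G-U$. The set $N(U)$ consists of the
vertices outside $U$ that have a neighbor in $U$, and $N[U]=U\cup N(U)$. Components
and neighborhoods always refer to $G$.

\partitle{Tree decompositions and minimal triangulations}
A \emph{tree decomposition} of $G$ is a tree whose nodes carry subsets of $V$,
called \emph{bags}, such that each edge of $G$ lies in a bag, and the nodes whose
bags contain any given vertex form a nonempty subtree. The names of the nodes are
immaterial. The \emph{width} is the size of a largest bag minus one. A
decomposition is \emph{proper} if it cannot be improved by removing or splitting a
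bag, in the sense of~\cite{CKK,RMK}; we use this notion only through Part~3 of
Theorem~\ref{thm:known}.

A graph is \emph{chordal} if it has no induced cycle of length four or more. A
\emph{triangulation} of a graph is a chordal graph obtained from it by adding
edges, the \emph{fill edges}. It is \emph{minimal} if no proper subset of the fill
edges gives a triangulation. A \emph{clique tree} of a graph $H$ is a tree
decomposition of $H$ whose bags are the maximal cliques of $H$, each occurring
once. The width of a chordal graph is the width of its clique trees.

\begin{theorem}\label{thm:known}
The following are known.
\begin{enumerate}
\item A graph is chordal if and only if it has a clique tree. This can be tested,
and a clique tree can be found, in polynomial time. A chordal graph on $n$
vertices has at most $n$ maximal cliques~\cite{BP}.
\item A triangulation is minimal if and only if deleting any single fill edge
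destroys chordality~\cite{RTL}.
\item The proper tree decompositions of $G$ are exactly the clique trees of the
minimal triangulations of $G$~\cite{CKK}.
\end{enumerate}
\end{theorem}

Note also that if the common vertices of two chordal graphs form a clique in both,
then their union is chordal, since an induced cycle cannot have vertices on both
sides of a separating clique.

\partitle{Minimal separators and potential maximal cliques}
An \emph{$(x,y)$-separator} is a subset of $V\setminus\{x,y\}$ that meets every path
from $x$ to $y$. A \emph{minimal separator} is an inclusion-minimal
$(x,y)$-separator for some $x\ne y$. Equivalently, it is a set $S$ that is the
neighborhood of two different $S$-components. A set $\Omega\subseteq V$ is a
\emph{potential maximal clique} (PMC) if
\begin{itemize}
\item[(P1)] no $\Omega$-component $D$ has $N(D)=\Omega$, and
\item[(P2)] every two nonadjacent vertices of $\Omega$ lie in $N(D)$ for some
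$\Omega$-component $D$.
\end{itemize}
These conditions can be tested in polynomial time. They characterize the maximal
cliques of minimal triangulations~\cite{BT01}, but we simply take them as the
definition.

\partitle{Ranked enumeration}
An algorithm enumerates \emph{by increasing cost} if it prints every answer exactly
once and the printed costs are nondecreasing. Its \emph{delay} bounds the time
before the first answer, between consecutive answers, and after the last one.

\section{Monotone Cost Functions}\label{sec:cost}

A cost function $\kappa$ assigns a number $\kappa(G,\T)$ to each graph $G$ and tree
decomposition $\T$ of $G$. Deleting an edge of $\T$ leaves two trees $\T_1$ and
$\T_2$. Each $\T_i$ is a tree decomposition of the subgraph $G_i$ induced by the
union of its bags, and we say that $\T$ \emph{splits} as
$\langle G_1,\T_1,G_2,\T_2\rangle$.

\begin{definition}[\cite{RMK}]
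The function $\kappa$ is a \emph{bag cost} if $\kappa(G,\T)$ depends only on $G$ and
the multiset of bags of $\T$. It is \emph{split monotone} if
$\kappa(G,\T)\le\kappa(G,\T')$ whenever two tree decompositions $\T$ and $\T'$ of a
graph $G$ split as $\langle G_1,\T_1,G_2,\T_2\rangle$ and
$\langle G_1,\T_1',G_2,\T_2'\rangle$ with $\kappa(G_i,\T_i)\le\kappa(G_i,\T_i')$
for $i=1,2$.
\end{definition}

Examples are the width, the fill-in (the number of nonadjacent pairs that share a
bag), and their weighted versions. From now on, $\kappa$ is a split-monotone bag
cost that is computable in polynomial time. If $H$ is a triangulation of an induced
subgraph $G[U]$, then its \emph{cost} is
\[
 c(H)=\kappa(G[U],\T),
\]
where $\T$ is a clique tree of $H$. All clique trees of $H$ give the same value.

\section{Main Theoretical Results}\label{sec:results}

\partitle{The poly-MS assumption}
A class of graphs is \emph{poly-MS} if the number of minimal separators of its
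members is bounded by a polynomial in their number of vertices. The assumption is
used only to list the PMCs, by the following theorem, which we prove in
Appendix~\ref{app:list}.

\begin{theorem}[Bouchitt\'e and Todinca~\cite{BT02}]\label{thm:list}
The PMCs of $G$ can be listed in time polynomial in $n$ and the number of minimal
separators of $G$.
\end{theorem}

\partitle{Main results}
We prove both the main theorem of Ravid et al.\ and its bounded-width variant.

\begin{theorem}[\cite{RMK}]\label{thm:main}
Let $\kappa$ be a split-monotone bag cost computable in polynomial time. On every
poly-MS class of graphs, the minimal triangulations can be enumerated by increasing
cost with polynomial delay, and so can the proper tree decompositions.
\end{theorem}

\begin{theorem}[\cite{RMK}]\label{thm:width}
Let $\kappa$ be as above, and fix a natural number $b$. On all graphs, the minimal
triangulations of width at most $b$ can be enumerated by increasing cost with
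polynomial delay, and so can the proper tree decompositions of width at most $b$.
\end{theorem}

Both are special cases of the next statement.

\begin{theorem}\label{thm:general}
Let $\kappa$ be as above. Given $G$, a number $b$, and the list $\PP$ of all PMCs of
$G$ with at most $b+1$ vertices, the minimal triangulations of width at most $b$ can
be enumerated by increasing cost with delay polynomial in $n+|\PP|$. The same holds
for the proper tree decompositions of width at most $b$.
\end{theorem}

For Theorem~\ref{thm:main}, take $b=n-1$ and obtain $\PP$ from
Theorem~\ref{thm:list}. For Theorem~\ref{thm:width}, obtain $\PP$ by testing the
$O(n^{b+1})$ sets of at most $b+1$ vertices. The next two sections prove
Theorem~\ref{thm:general}. There, $G$, $b$ and $\PP$ are as in its statement, and
``polynomial'' means polynomial in $n+|\PP|$.

\section{Computing the Patches}\label{sec:opt}

\subsection{Definitions and Notation}

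A \emph{block} is either $V$ or an $\Omega$-component for some $\Omega\in\PP$. For
$C\subseteq V$, the \emph{realization} of $C$ is $R(C)=G[N[C]]\cup K_{N(C)}$. Let
$\M(C)$ be the set of minimal triangulations of $R(C)$ of width at most $b$. Since
$R(V)=G$, the triangulations to be enumerated are the members of $\M(V)$.

A set $\Omega$ \emph{fits} a block $C$ if $N(C)\subsetneq\Omega\subseteq N[C]$. The
$\Omega$-components contained in $C$ are then the \emph{children} of $(C,\Omega)$.
They partition $C\setminus\Omega$, so each is smaller than $C$. Given a
triangulation $H_D$ of $R(D)$ for each child $D$, we call
\[
 H=K_\Omega\cup\bigcup_D H_D
\]
the \emph{gluing} of the \emph{parts} $H_D$ to $\Omega$. Each part is attached along
the clique $N(D)\subseteq\Omega$. Hence $H$ is a triangulation of $R(C)$, it induces
exactly $H_D$ on $N[D]$, and it has no edge from $D$ to a vertex outside $N[D]$.

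The following form of the Bouchitt\'e--Todinca recurrence~\cite{BT01} is proved in
Appendix~\ref{app:rec}.

\begin{lemma}\label{lem:rec}
Let $C$ be a block. The members of $\M(C)$ are exactly the gluings of parts
$H_D\in\M(D)$ to sets $\Omega\in\PP$ that fit $C$. To obtain a clique tree of such a
gluing, take any clique tree of each part $H_D$, choose in it a node whose bag
contains $N(D)$, and join the chosen nodes to a new node with bag $\Omega$.
\end{lemma}

Split monotonicity is used only in the next lemma.

\begin{lemma}\label{lem:mono}
Let $H$ and $H'$ be gluings as in Lemma~\ref{lem:rec}, with the same $C$ and
$\Omega$, that differ only in the part for one child $D$. If $c(H_D)\le c(H'_D)$,
then $c(H)\le c(H')$.
\end{lemma}

\begin{proof}
Build clique trees of $H$ and $H'$ by Lemma~\ref{lem:rec}, with identical choices
for the other children. They are tree decompositions of $G[N[C]]$. At the edge that
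joins $\Omega$ to the tree for $D$, they split as
$\langle G_1,\T_1,G[N[D]],\T_2\rangle$ and $\langle G_1,\T_1,G[N[D]],\T_2'\rangle$,
where $G_1=G[N[C]\setminus D]$, and $\T_2$ and $\T_2'$ are clique trees of $H_D$ and
$H_D'$. Split monotonicity gives the claim.
\end{proof}

\subsection{Algorithm Description}

Process the blocks $C$ by increasing size, as follows.
\begin{enumerate}
\item For each $\Omega\in\PP$ that fits $C$, if $\Opt(D)$ is defined for all children
$D$ of $(C,\Omega)$, let $\Patch(C,\Omega)$ be the gluing of these graphs $\Opt(D)$
to $\Omega$.
\item If some $\Patch(C,\Omega)$ was defined, let $\Opt(C)$ be one of least cost.
\end{enumerate}
We call the graphs $\Patch(C,\Omega)$ \emph{patches}. By Lemma~\ref{lem:rec} and
induction, $\Patch(C,\Omega)\in\M(C)$. There are at most $n|\PP|+1$ blocks, so there
are polynomially many patches, and the computation takes polynomial time.

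\section{Enumeration Algorithm}\label{sec:enum}

\subsection{Monotone Paths}

Let $F$ be a patch whose vertices all belong to a graph $H$. To \emph{apply} $F$ to
$H$ is to delete all edges of $H$ between vertices of $F$, and then add the edges of
$F$. We denote the result by $H\triangleleft F$. The next lemma is the heart of the
proof. It implies, in particular, that $\Opt(C)$ has the least cost in $\M(C)$.

\begin{lemma}\label{lem:path}
Let $C$ be a block and $H\in\M(C)$. Then $\Opt(C)$ is defined, and there is a
sequence in $\M(C)$ from $\Opt(C)$ to $H$, of nondecreasing cost, in which each
graph is obtained from the previous one by applying a patch.
\end{lemma}

\begin{proof}
We use induction on $|C|$. By Lemma~\ref{lem:rec}, $H$ is a gluing of parts
$H_D\in\M(D)$ to some $\Omega\in\PP$. By induction, every $\Opt(D)$ is defined.
Hence $F=\Patch(C,\Omega)$ and $\Opt(C)$ are defined, and $c(\Opt(C))\le c(F)$. Both
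graphs have the vertex set $N[C]$, so $\Opt(C)\triangleleft F=F$. This is the first
step of the sequence, and it brings us to the gluing of the graphs $\Opt(D)$ to
$\Omega$.

Now treat the children $D$ one after another. Take the sequence from $\Opt(D)$ to
$H_D$ given by induction, and substitute its members in turn for the $D$-part of the
current gluing. By Lemma~\ref{lem:rec} we stay in $\M(C)$, and by
Lemma~\ref{lem:mono} the cost never drops. A substitution changes only edges inside
$N[D]$, where the gluing coincides with its $D$-part. It is therefore carried out by
applying to the whole gluing the same patch that was applied to the $D$-part. After
the last child we have reached $H$.
\end{proof}

\begin{example}
Let $G$ consist of $k\ge2$ four-cycles that share one vertex $z$, let $b=2$, and let
the cost be the total weight of the fill edges. A minimal triangulation chooses one
chord in each cycle, so there are $2^k$ answers. Each cycle minus $z$ is a block,
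and both triangulations of that cycle are patches. The graph $\Opt(V)$ takes a
lightest chord in every cycle. Any other answer is reached from it by switching
chords, one cycle at a time.
\end{example}

\subsection{The Enumeration Algorithm}

Figure~\ref{alg:search} shows best-first search over a finite set of answers with a
cost function $c$. It takes a starting answer $s$ and a function $\Next$ that maps
each answer to a set of answers. A \emph{monotone path} is a sequence of answers
$x_0,\dots,x_t$ with $x_i\in\Next(x_{i-1})$ and $c(x_{i-1})\le c(x_i)$ for
$i=1,\dots,t$.

\begin{figure}[t]
\hrule\smallskip
\textbf{Algorithm} $\mathsf{BestFirst}(s,\Next)$
\smallskip\hrule\smallskip
\begin{algorithmic}[1]
\STATE $Q:=\{s\}$; \ $\Seen:=\{s\}$
\WHILE{$Q\ne\emptyset$}
\STATE remove an answer $x$ of least cost from $Q$, and print it
\STATE add the members of $\Next(x)\setminus\Seen$ to both $Q$ and $\Seen$
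\ENDWHILE
\end{algorithmic}
\smallskip\hrule
\caption{Best-first search.}\label{alg:search}
\end{figure}

\begin{lemma}\label{lem:search}
If there is a monotone path from $s$ to every answer, then $\mathsf{BestFirst}$
enumerates the answers by increasing cost. Its delay is polynomial if the answers
have polynomial size and $\Next$ and $c$ take polynomial time.
\end{lemma}

\begin{proof}
No answer enters $Q$ twice. At the start of an iteration, let $y$ be any answer that
has not been printed, and let $y'$ be the first unprinted answer on a monotone path
from $s$ to $y$. Either $y'=s$ or the predecessor of $y'$ has been printed, so
$y'\in Q$. Thus the search does not stop, and the answer $x$ that it prints next
satisfies $c(x)\le c(y')\le c(y)$.

Store $Q$ and $\Seen$ in balanced search trees. If answers are encoded by $m$ bits,
then the trees have at most $2^m$ entries, and an operation takes $O(m)$ comparisons.
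So each iteration takes polynomial time and prints one answer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general} for triangulations]
Compute the patches. If $\Opt(V)$ is undefined, then there are no answers, by
Lemma~\ref{lem:path}. Otherwise, run $\mathsf{BestFirst}$ from $\Opt(V)$ with
\[
 \Next(H)=\{H\triangleleft F\mid F\text{ is a patch}\}\cap\M(V).
\]
There are polynomially many patches, and Parts~1 and~2 of Theorem~\ref{thm:known}
decide membership in $\M(V)$ in polynomial time. Lemma~\ref{lem:path} with $C=V$
supplies the monotone paths, so Lemma~\ref{lem:search} applies.
\end{proof}

\subsection{Proper Tree Decompositions}

The second half of the theorem follows from the same search and the usual exchange
argument for spanning trees.

\begin{proof}[Proof of Theorem~\ref{thm:general} for tree decompositions]
Each minimal triangulation $H$ has at least one clique tree. Its clique trees share
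its cost and width, and each of them determines $H$. By Part~3 of
Theorem~\ref{thm:known}, it suffices to list the clique trees of each $H$, in any
order and with polynomial delay, at the moment $H$ would be printed.

View these as trees whose nodes are the at most $n$ maximal cliques of $H$. Run
$\mathsf{BestFirst}$ from any one of them, letting $\Next(\T)$ consist of the clique
trees obtained from $\T$ by replacing one edge with another. As all costs are equal,
we need only show that any clique tree $\T'$ can be reached from any other, $\T$.

Let $AB$ be an edge of $\T$ that is not in $\T'$. The path from $A$ to $B$ in $\T'$
has an edge $A'B'$ that joins the two subtrees of $\T-AB$. A vertex of $H$ that
occurs in both subtrees lies in $A\cap B$. It therefore lies in every bag on that
path, and in particular in $A'$ and $B'$. Hence $\T-AB+A'B'$ is a clique tree, and
it has one more edge in common with $\T'$. Repeating this step leads to $\T'$.
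\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

We have derived both ranked enumeration theorems of Ravid et al.\ from one run of
the dynamic program and a best-first search. The cost function is never modified,
and its values are only compared. As in their algorithm, the memory grows with the
number of answers printed. The polynomial in Theorem~\ref{thm:general} does not
depend on $b$, and any method of listing $\PP$ can be used, such as Kenig's recent
algorithm for small PMCs~\cite{Kenig}. The list itself can be long, however, so our
proof does not settle their question about fixed-parameter delay.

\appendix
\section{Additional Proofs}

This appendix proves the two results of Bouchitt\'e and Todinca that we have used.
The proofs are condensed from the ideas of~\cite{BT01,BT02}, and start from two
standard observations.

\begin{itemize}
\item[(A)] \emph{Let $\Omega$ be a PMC, $D$ an $\Omega$-component, and
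$w\in\Omega\setminus N(D)$; such a $w$ exists by \emph{(P1)}. Then $w$ is joined to
every other vertex of $\Omega$ by a path with no inner vertex in $\Omega\cup D$.
Moreover, $N(D)$ is a minimal separator.}

Indeed, (P2) gives an edge or a path through an $\Omega$-component adjacent to $w$,
and this component is not $D$. These paths show that the $N(D)$-component containing
$w$ has the neighborhood $N(D)$, as does $D$.

\item[(B)] \emph{If $C=V$ or $G[C]$ is connected, then every triangulation of $R(C)$
has a clique consisting of $N(C)$ and a vertex of $C$.}

This is trivial for $C=V$. Otherwise, in a clique tree, consider the subtree of bags
that meet $C$, and for each $v\in N(C)$ the subtree of bags that contain $v$. These
subtrees intersect pairwise, so they have a common node by the Helly property of
subtrees.
\end{itemize}

\subsection{Proof of Lemma~\ref{lem:rec}}\label{app:rec}

Note first that if $\Omega$ fits $C$, then an $\Omega$-component $D$ that is not a
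child is disjoint from $N[C]$, and so $N(D)\subseteq N(C)\subsetneq\Omega$.

\emph{Every member of $\M(C)$ is a gluing of the stated form.}
Let $H\in\M(C)$. By (B), $H$ has a maximal clique $\Omega$ that fits $C$, and
$|\Omega|\le b+1$. For each child $D$, the graph $H[N[D]]$ is a triangulation of
$R(D)$, so it contains some $H_D\in\M(D)$. The gluing of these parts to $\Omega$ is a
triangulation of $R(C)$ contained in $H$, and hence equals $H$. It remains to check
that $\Omega$ is a PMC.

For a child $D$, the clique $N(D)$ is not maximal in $H$, by (B), so
$N(D)\neq\Omega$. With the opening note, this gives (P1). For (P2), let
$u,v\in\Omega$ be nonadjacent in $G$. If both lie in $N(C)$, then $C\ne V$, so $C$ is
an $\Omega_0$-component for some PMC $\Omega_0$. By (A), there is a walk from $u$ to
$v$, through a vertex of $\Omega_0\setminus N(C)$, with no inner vertex in
$N[C]\supseteq\Omega$. Its inner vertices lie in the required $\Omega$-component.
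Otherwise, $uv$ is a fill edge of $H$. If no child $D$ had $u,v\in N(D)$, then $H-uv$
would arise from the chordal graph $K_\Omega-uv$ by attaching the parts along
cliques. It would thus be chordal, contrary to the minimality of $H$.

\emph{The clique tree.}
Now let $H$ be any gluing of the stated form. By (B), every maximal clique of $H_D$
meets $D$. Since $H$ has no edge from $D$ to a vertex outside $N[D]$, these are
exactly the maximal cliques of $H$ that meet $D$. A clique that meets no child lies
in $\Omega$, which is a maximal clique by (P1). So the tree described in the lemma
has each maximal clique of $H$ as a bag exactly once. A vertex that occurs both
inside and outside the tree of $H_D$ lies in $N(D)$, and hence in both ends of the
edge that joins that tree to $\Omega$. The tree is therefore a clique tree, and its
width is at most $b$.

\emph{Every gluing of the stated form is minimal.}
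By Part~2 of Theorem~\ref{thm:known}, it suffices to show that $H-uv$ is not chordal
for each edge $uv$ of $H$ that is not in $R(C)$. If $u$ or $v$ lies in a child $D$,
then $uv$ is a fill edge of the minimal triangulation $H_D$, so the induced subgraph
$H_D-uv$ is not chordal. Otherwise, $u,v\in\Omega$, and (P2) gives an
$\Omega$-component $D$ with $u,v\in N(D)$. As $u$ and $v$ are not both in $N(C)$,
this component is a child. By (B), some $x\in D$ is adjacent in $H$ to both $u$ and
$v$. By (P1), there is a vertex $w\in\Omega\setminus N(D)$. Then $u,x,v,w$ is an
induced four-cycle of $H-uv$.\qed

\subsection{Proof of Theorem~\ref{thm:list}}\label{app:list}

As in~\cite{BT02}, we add one vertex at a time. Let $n\ge2$ and $a\in V$. We claim
that if $\Omega$ is a PMC of $G$, and $\Omega\setminus\{a\}$ is not a PMC of $G-a$,
then
\[
 \Omega=S\cup\{a\}\qquad\text{or}\qquad\Omega=(S\cup T)\setminus\{a\}
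\]
for some minimal separators $S$ and $T$ of $G$.

Suppose that $a\in\Omega$. Deleting $a$ from both $G$ and $\Omega$ preserves the
components and (P2), so it is (P1) that fails. Thus some $\Omega$-component $D$ has
$N(D)\supseteq\Omega\setminus\{a\}$. By (P1) in $G$, equality holds, and $S=N(D)$ is
a minimal separator by (A).

Suppose that $a\notin\Omega$. Let $D$ be the $\Omega$-component containing $a$, and
let $S=N(D)$, a minimal separator by (A). Deleting $a$ preserves (P1), so (P2) fails
in $G-a$ for some nonadjacent $x,y\in\Omega$. Then $x,y\in S$, and
$Z=(\Omega\setminus\{x,y\})\cup\{a\}$ is an $(x,y)$-separator of $G$. Choose a
minimal $(x,y)$-separator $T\subseteq Z$. For each $w\in\Omega\setminus S$, (A) gives
a walk from $x$ to $y$ that meets $Z$ only in $w$, and so $w\in T$. Hence
$\Omega=(S\cup T)\setminus\{a\}$, which proves the claim.

Let $G$ have $s$ minimal separators. For $a\notin X$, the sets $X$ and $X\cup\{a\}$
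cannot both be PMCs of $G$, since (P2) for the latter makes $X$ the neighborhood of
the $X$-component containing $a$. By the claim, $G$ therefore has at most $s+s^2$
more PMCs than $G-a$. Moreover, every induced subgraph $G[U]$ has at most $s$ minimal
separators: if $S$ is a minimal $(x,y)$-separator of $G[U]$, then
$S\cup(V\setminus U)$ contains a minimal $(x,y)$-separator of $G$, whose intersection
with $U$ must be $S$.

Start from a single vertex, which forms the only PMC of its graph, and add the other
vertices one by one. After adding $a$, list the minimal separators of the current
graph. The algorithm of Berry et al.~\cite{BBC} does this in time polynomial in the
size of the graph and the number of its minimal separators. Then test (P1) and (P2)
on the previous PMCs, with and without $a$, and on all the sets $S\cup\{a\}$ and
$(S\cup T)\setminus\{a\}$. By the claim, this finds every PMC of the current graph.
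Each list of PMCs has at most $1+n(s+s^2)$ members, so the total time is polynomial
in $n+s$.\qed

\end{document}
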